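\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[shortlabels]{enumitem}

\newcommand{\rmRe}{\operatorname{Re}}
\newcommand{\rmIm}{\operatorname{Im}}
\newcommand{\ii}{\textnormal{i}}
\newcommand{\dd}{\textnormal{d}}
\newcommand{\ee}{\textnormal{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Summing spectral projection norms]{Summing the spectral projection norms of the hypoelliptic Laplacian on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}


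\begin{abstract}
Mityagin, Siegl and Viola proved that the eigenfunction expansion for the semigroup of the hypoelliptic Laplacian on the circle has abscissa of absolute convergence $\tau>0$, where $\coth(\tau/2)=\tau/2$. We give a short proof in which an exact summation replaces their asymptotic analysis. It uses Taylor's formula for the Hermite polynomials, Pythagoras' theorem, and the binomial and exponential series, and it also shows that absolute convergence fails at $\tau$. A reflection symmetry explains why the same number determines the largest half-plane on which the semigroup is bounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $b$ be a nonzero real number and let $\T=\R/2\pi\Z$. The operator
\begin{equation}\label{eq:Lb}
	L_b=\frac12\left(-\partial_y^2+y^2-1\right)-by\,\partial_x
\end{equation}
on $L^2(\T_x\times\R_y)$ is Bismut's hypoelliptic Laplacian \cite{Bismut} in the case of the circle. Fourier series in $x$ split it into an orthogonal sum. On functions $\ee^{\ii nx}f(y)$, $n\in\Z$, it acts as $P_{bn}+\frac12(bn)^2$, where
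\begin{equation}\label{eq:Pa}
	P_a=\frac12\left(-\partial_y^2+(y-\ii a)^2-1\right),\quad a\in\R,
\end{equation}
is the shifted harmonic oscillator. The spectrum of $P_a$ consists of the simple eigenvalues $k=0,1,2,\dots$. For $a\neq0$, the corresponding spectral projections $\Pi_{a,k}$ are not orthogonal.

Mityagin, Siegl and Viola expressed $\|\Pi_{a,k}\|$ through a Laguerre polynomial and found its asymptotics for fixed $a$ in \cite[Eq.~(2.20), Thm.~2.6]{MSV17}. Viola computed $\|\ee^{-tP_a}\|$ for complex $t$ in \cite[Eq.~(1.1)]{Viola}, and this formula determines the complex times at which $\ee^{-tL_b}$ is bounded \cite[Thm.~2.1]{MSV21}. Perelmuter \cite{Perelmuter} has recently given an abstract explanation for the periodicity of that set of times.

The main theorem of \cite{MSV21}, Theorem 3.6 there, concerns the series
\begin{equation}\label{eq:S}
	S_b(t)=\sum_{n\in\Z}\sum_{k\in\N}\ee^{-t\lambda_{n,k}}\|\Pi_{bn,k}\|,
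	\quad \lambda_{n,k}=\frac12(bn)^2+k.
\end{equation}
It states that the abscissa of convergence is the positive solution $\tau$ of $\coth\frac{\tau}{2}=\frac{\tau}{2}$. The proof in \cite{MSV21}, which is the only one we know of, estimates the individual terms. The Bargmann transform turns $\|\Pi_{a,k}\|$ into a double integral. Laplace's method in each variable and Stirling's formula give two-sided bounds uniform in $(a,k)$. The abscissa is then written as a limit superior and found by optimizing over the ratio $a^2/k$.

The purpose of this note is to show that all of these steps can be omitted, because the sum over $k$ in \eqref{eq:S} is exactly a Gaussian in $n$. Section \ref{s:statement} states the theorem, and Section \ref{s:sum} contains the whole proof. As an identity between special functions, the summation is classical (see Remark \ref{rem:credit}); our point is that it settles the theorem. In Section \ref{s:bdd} we use a reflection to relate absolute convergence to boundedness on vertical lines. Appendix \ref{app:norm} recovers the full region of boundedness from the Taylor expansion of Section \ref{s:sum}. Neither of these two complements is needed for the main theorem.

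\begin{remark}
Throughout, $\N=\{0,1,2,\dots\}$. Inner products are linear in the first argument, and $\|\cdot\|$ is the $L^2$ norm or the associated operator norm. Series of nonnegative terms may take the value $+\infty$ and are rearranged freely. Appendix \ref{app:symbols} lists the notation.
\end{remark}

\section{Absolute convergence of the spectral decomposition}\label{s:statement}

Write the Hermite functions as
\begin{equation}\label{eq:hermite}
	h_k=p_kh_0,\quad h_0(y)=\pi^{-1/4}\ee^{-y^2/2},\quad p_k=(2^kk!)^{-1/2}H_k,
\end{equation}
where $H_k(y)=(-1)^k\ee^{y^2}\frac{\dd^k}{\dd y^k}\ee^{-y^2}$ is a real polynomial of degree $k$. The proof of the main theorem uses two textbook facts \cite[Sec.~5.5]{Szego}: the $h_k$ are orthonormal in $L^2(\R)$, and $H_k'=2kH_{k-1}$, that is,
\begin{equation}\label{eq:derivative}
	p_k'=\sqrt{2k}\,p_{k-1},\quad k\geq1.
\end{equation}

The projections in \eqref{eq:S} are the rank-one operators
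\begin{equation}\label{eq:proj}
	\Pi_{a,k}f=\langle f,\varphi_{-a,k}\rangle\,\varphi_{a,k},\quad \varphi_{a,k}(y)=h_k(y-\ii a).
\end{equation}
They are identified with the Riesz projections of $P_a$ in \cite[Sec.~2.5]{MSV17}. As in \cite[Def.~3.1]{MSV21}, we take \eqref{eq:proj} as the starting point.

\begin{definition}\label{def:sigma_tau}
With $S_b$ as in \eqref{eq:S}, set
\begin{equation}
	\sigma(b)=\inf\{t>0 : S_b(t)<\infty\}.
\end{equation}
The continuous function
\begin{equation}\label{eq:delta}
	\delta(t)=\frac t2-\coth\frac t2,\quad t>0,
\end{equation}
increases strictly from $-\infty$ to $+\infty$. We denote its zero by $\tau\approx2.3994$.
\end{definition}

The last assertion of the following theorem is \cite[Thm.~3.6]{MSV21}.

\begin{theorem}\label{thm:main}
For every $b\in\R\setminus\{0\}$ and $t>0$,
\begin{equation}\label{eq:main}
	S_b(t)=\frac{1}{1-\ee^{-t}}\sum_{n\in\Z}\ee^{-(bn)^2\delta(t)}.
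\end{equation}
Hence $S_b(t)$ is finite if and only if $t>\tau$. In particular, $\sigma(b)=\tau$.
\end{theorem}

\section{An exact formula for $\sum_k\ee^{-tk}\|\Pi_{a,k}\|$}\label{s:sum}

The key fact is that, by \eqref{eq:derivative}, the Taylor expansion of a Hermite polynomial is also an orthogonal expansion.

\begin{proposition}\label{prop:sum}
For every $a\in\R$ and $t>0$,
\begin{equation}\label{eq:sum}
	\sum_{k\in\N}\ee^{-tk}\|\Pi_{a,k}\|=\frac{1}{1-\ee^{-t}}\exp\left(a^2\coth\frac t2\right).
\end{equation}
\end{proposition}

\begin{proof}
For $c\in\C$, Taylor's formula and \eqref{eq:derivative} give
\begin{equation}\label{eq:taylor}
	p_k(y+c)=\sum_{j=0}^k\frac{c^j}{j!}\,p_k^{(j)}(y)
	=\sum_{j=0}^k\binom kj^{1/2}\frac{(\sqrt2\,c)^j}{\sqrt{j!}}\,p_{k-j}(y).
\end{equation}
Take $c=-\ii a$ and multiply by $h_0(y-\ii a)=\ee^{a^2/2}\ee^{\ii ay}h_0(y)$ to obtain
\begin{equation}\label{eq:expansion}
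	\varphi_{a,k}(y)=\ee^{a^2/2}\ee^{\ii ay}\sum_{j=0}^k\binom kj^{1/2}\frac{(-\ii\sqrt2\,a)^j}{\sqrt{j!}}\,h_{k-j}(y).
\end{equation}
The operator \eqref{eq:proj} has norm $\|\varphi_{-a,k}\|\,\|\varphi_{a,k}\|$, and $\varphi_{-a,k}=\overline{\varphi_{a,k}}$ on $\R$. Since $|\ee^{\ii ay}|=1$, Pythagoras' theorem gives
\begin{equation}\label{eq:pythagoras}
	\|\Pi_{a,k}\|=\|\varphi_{a,k}\|^2=\ee^{a^2}\sum_{j=0}^k\binom kj\frac{(2a^2)^j}{j!}.
\end{equation}

Let $q=\ee^{-t}\in(0,1)$. All terms are nonnegative, so we may sum over $k$ first, using the binomial series $\sum_{k\geq j}\binom kj q^k=q^j(1-q)^{-j-1}$. Thus
\[
	\sum_{k\in\N}q^k\|\Pi_{a,k}\|
	=\frac{\ee^{a^2}}{1-q}\sum_{j\in\N}\frac{1}{j!}\left(\frac{2a^2q}{1-q}\right)^j
	=\frac{1}{1-q}\exp\left(a^2\,\frac{1+q}{1-q}\right).
\]
This is \eqref{eq:sum}, because $\frac{1+q}{1-q}=\coth\frac t2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
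Put $a=bn$ in \eqref{eq:sum}, multiply by $\ee^{-t(bn)^2/2}$, and sum over $n$. This gives \eqref{eq:main}. Since $b\neq0$, the series in \eqref{eq:main} converges exactly when $\delta(t)>0$, that is, when $t>\tau$.
\end{proof}

\begin{remark}\label{rem:credit}
The finite sum in \eqref{eq:pythagoras} is the Laguerre polynomial $L_k^{(0)}(-2a^2)$. Thus \eqref{eq:pythagoras} is \cite[Eq.~(2.20)]{MSV17}, which is obtained there from a table of integrals and in \cite[App.~B]{MSV21} from the Bargmann transform. Formula \eqref{eq:taylor} is the classical translation formula for Hermite polynomials; see \cite[Sec.~III.2]{Bagarello} for a treatment of shifted oscillators by ladder operators. The summation over $k$ is the usual derivation of the Laguerre generating function \cite[Sec.~5.1]{Szego}. Finally, after a Fourier transform, \eqref{eq:sum} is Bloch's formula for the thermal average of $\ee^{2ay}$ in the harmonic oscillator, known from the theory of the Debye--Waller factor \cite{Mermin}.
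\end{remark}

\begin{remark}
The sum also controls its terms. By \eqref{eq:pythagoras}, $\|\Pi_{a,k}\|$ is nondecreasing in $k$, so the series in \eqref{eq:sum} is at least $(1-\ee^{-t})^{-1}\ee^{-tk}\|\Pi_{a,k}\|$ for each $k$. Therefore
\begin{equation}
	\|\Pi_{a,k}\|\leq\exp\left(tk+a^2\coth\frac t2\right),\quad t>0.
\end{equation}
The choice $t=\tau$ gives $\|\Pi_{bn,k}\|\leq\ee^{\tau\lambda_{n,k}}$. For $a=\sqrt{2k+1}\sinh u$ with $u>0$, the choice $t=2u$ gives the upper bound of \cite[Thm.~5.1]{MSV21}, with $\ee^{-u}$ in place of the constant $\sqrt{27/\ee}$. The lower bound in that theorem and the asymptotics in \cite[Thm.~5.2]{MSV21} are of independent interest; we neither use nor reprove them.
\end{remark}

\section{Comparison with boundedness in a half-plane}\label{s:bdd}

By \eqref{eq:expansion}, the functions $\varphi_{a,k}$, $k\in\N$, have the same span as the orthonormal basis $\{\ee^{\ii ay}h_k\}_{k\in\N}$, so their span is dense. For $t\in\C$, define $\ee^{-tP_a}$ on this span by $\varphi_{a,k}\mapsto\ee^{-tk}\varphi_{a,k}$. Likewise, let $\ee^{-tL_b}$ multiply $\ee^{\ii nx}\varphi_{bn,k}(y)$ by $\ee^{-t\lambda_{n,k}}$. We call such an operator bounded if it has a bounded extension, for which we keep the same symbol; otherwise its norm is $+\infty$. This agrees with the convention of \cite[Sec.~2]{MSV21}. Orthogonality of the Fourier modes gives
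\begin{equation}\label{eq:modes}
	\|\ee^{-tL_b}\|=\sup_{n\in\Z}\ee^{-\frac12(bn)^2\rmRe t}\|\ee^{-tP_{bn}}\|.
\end{equation}
A shift of contour shows that $\langle\varphi_{a,l},\varphi_{-a,k}\rangle=\langle h_l,h_k\rangle$. Consequently
\begin{equation}\label{eq:series}
	\ee^{-tP_a}=\sum_{k\in\N}\ee^{-tk}\Pi_{a,k},\quad\rmRe t>0,
\end{equation}
where the series converges in norm by Proposition \ref{prop:sum}.

In \cite{MSV21}, the thresholds for boundedness on a vertical line and for absolute convergence are computed separately and found to be equal. The next proof gives a reason for this: when $\rmIm t=\pi$, there is no cancellation in \eqref{eq:series}. It relies on the fact, standard for $\mathcal{PT}$-symmetric operators (see for instance \cite{KSTV}), that reflection in $y$ exchanges $P_a$ with its adjoint.

\begin{proposition}\label{prop:halfplane}
For $b\in\R\setminus\{0\}$ and $t>0$, the following are equivalent:
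\begin{enumerate}[(a)]
\item $\ee^{-(t+\ii s)L_b}$ is bounded for every $s\in\R$;
\item $\ee^{-(t+\ii\pi)L_b}$ is bounded;
\item $S_b(t')<\infty$ for every $t'>t$;
\item $t\geq\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (a) implies (b), and (c) implies (d) by Theorem \ref{thm:main}. If (d) holds, then $\delta(t)\geq0$, so \eqref{eq:modes}, \eqref{eq:series} and \eqref{eq:sum} give $\|\ee^{-(t+\ii s)L_b}\|\leq(1-\ee^{-t})^{-1}$. This proves (a).

To see that (b) implies (c), let $Jf(y)=f(-y)$. Since $h_k$ has the parity of $k$, we have $J\varphi_{-a,k}=(-1)^k\varphi_{a,k}$. This sign cancels the factor $\ee^{-\ii\pi k}$ in \eqref{eq:series}, so
\begin{equation}
	\langle\ee^{-(t+\ii\pi)P_a}Jf,f\rangle=\sum_{k\in\N}\ee^{-tk}|\langle f,\varphi_{a,k}\rangle|^2,\quad f\in L^2(\R).
\end{equation}
Taking $f=\varphi_{a,k}/\|\varphi_{a,k}\|$ and keeping only the $k$th term gives $\ee^{-tk}\|\Pi_{a,k}\|\leq\|\ee^{-(t+\ii\pi)P_a}\|$. By \eqref{eq:modes}, every term of $S_b(t)$ is then at most $M=\|\ee^{-(t+\ii\pi)L_b}\|$. Hence $S_b(t')\leq M\sum_{n,k}\ee^{-(t'-t)\lambda_{n,k}}<\infty$ for $t'>t$.
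\end{proof}

In particular, on the line $\rmRe t=\tau$ the semigroup is bounded, although its spectral decomposition does not converge absolutely.

\appendix

\section{The full region of boundedness}\label{app:norm}

For completeness, we deduce the norm formula of \cite[Eq.~(1.1)]{Viola} and \cite[Prop.~A.1]{MSV21} from \eqref{eq:taylor} and the Cauchy--Schwarz inequality. The operator $D_zT_c$ in the proof is unitarily equivalent to an affine composition operator on the Fock space, and the norms of those operators were found by Carswell, MacCluer and Schuster \cite{CMS}.

\begin{proposition}\label{prop:norm}
If $a\in\R$ and $\rmRe t>0$, then
\begin{equation}\label{eq:norm}
	\|\ee^{-tP_a}\|=\exp\left(a^2\,\frac{\cosh(\rmRe t)-\cos(\rmIm t)}{\sinh(\rmRe t)}\right).
\end{equation}
If $a\neq0$, $\rmRe t\leq0$ and $t\notin2\pi\ii\Z$, then $\ee^{-tP_a}$ is unbounded.
\end{proposition}

\begin{proof}
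Put $z=\ee^{-t}$, $r=|z|^2$ and $\eta=\ii\sqrt2\,a(1-z)$. On polynomials, let $T_cp=p(\cdot+c)$ and $D_zp_k=z^kp_k$. Formula \eqref{eq:taylor} shows that $T_cD_z=D_zT_{cz}$.

Identify a polynomial $p$ with the function $\ee^{\ii ay}h_0p\in L^2(\R)$. Then the $p_k$ are orthonormal, and $\varphi_{a,k}$ corresponds to $\ee^{a^2/2}T_{-\ii a}p_k$. Thus $\ee^{-tP_a}$ corresponds to $T_{-\ii a}D_zT_{\ii a}=D_zT_{\ii a(1-z)}$. By \eqref{eq:taylor}, it maps a finite sum $\sum\alpha_kp_k$ to $\sum\beta_mp_m$, where
\begin{equation}\label{eq:beta}
	\beta_m=z^m\sum_{j\in\N}\binom{m+j}{j}^{1/2}\frac{\eta^j}{\sqrt{j!}}\,\alpha_{m+j}.
\end{equation}
If $r<1$, the Cauchy--Schwarz inequality gives
\[
	|\beta_m|^2\leq\left(\sum_{j\in\N}\frac{|\eta|^{2j}}{j!\,(1-r)^j}\right)\sum_{j\in\N}\binom{m+j}{j}r^m(1-r)^j|\alpha_{m+j}|^2.
\]
Sum over $m$ and collect the terms with $m+j=k$. By the binomial theorem,
\begin{equation}\label{eq:upper}
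	\|\ee^{-tP_a}\|^2\leq\exp\left(\frac{|\eta|^2}{1-r}\right).
\end{equation}

Now let $r$ be arbitrary and fix $w\in\C$. Take $\alpha_k=w^k/\sqrt{k!}$ for $k\leq K$ and $\alpha_k=0$ for $k>K$. As $K\to\infty$, \eqref{eq:beta} tends to $\ee^{\eta w}(zw)^m/\sqrt{m!}$, so Fatou's lemma gives
\begin{equation}\label{eq:lower}
	\|\ee^{-tP_a}\|^2\geq\exp\left(2\rmRe(\eta w)-(1-r)|w|^2\right).
\end{equation}
If $r\geq1$ and $\eta\neq0$, the right-hand side is unbounded in $w$, which proves the second claim. If $r<1$, the choice $w=\bar\eta/(1-r)$ shows that \eqref{eq:upper} is an equality. This is \eqref{eq:norm}, because
\[
	\frac{|\eta|^2}{2(1-r)}=a^2\,\frac{|1-\ee^{-t}|^2}{1-\ee^{-2\rmRe t}}
	=a^2\,\frac{\cosh(\rmRe t)-\cos(\rmIm t)}{\sinh(\rmRe t)}.\qedhere
\]
\end{proof}

For $t\in2\pi\ii\Z$, the operator $\ee^{-tP_a}$ is the identity. Inserting this and Proposition \ref{prop:norm} into \eqref{eq:modes} yields \cite[Thm.~2.1]{MSV21}.

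\begin{corollary}
For $b\in\R\setminus\{0\}$, the set of $t\in\C$ at which $\ee^{-tL_b}$ is bounded is
\[
	2\pi\ii\Z\cup\left\{t : \rmRe t>0,\ \frac{\cosh(\rmRe t)-\cos(\rmIm t)}{\sinh(\rmRe t)}\leq\frac{\rmRe t}{2}\right\},
\]
and $\|\ee^{-tL_b}\|=1$ on this set.
\end{corollary}

\section{Index of notation}\label{app:symbols}

\begin{itemize}
\item $\delta(t)$: the coefficient in the Gaussian sum over $n$, \eqref{eq:delta}.
\item $h_k$, $p_k$: Hermite functions and normalized Hermite polynomials, \eqref{eq:hermite}.
\item $L_b$, $\lambda_{n,k}$: the hypoelliptic Laplacian and its eigenvalues, \eqref{eq:Lb} and \eqref{eq:S}.
\item $P_a$, $\varphi_{a,k}$, $\Pi_{a,k}$: the shifted oscillator, its eigenfunctions and its spectral projections, \eqref{eq:Pa} and \eqref{eq:proj}.
\item $S_b(t)$: the weighted sum of projection norms, \eqref{eq:S}.
\item $\sigma(b)$, $\tau$: the abscissa of convergence of $S_b$ and the zero of $\delta$, Definition \ref{def:sigma_tau}.
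\end{itemize}

\end{document}
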